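# First passage percolation on the complete graph: from bounded hopcounts to the minimal spanning tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the weight $W_n$ and hopcount $H_n$ of the optimal path between two vertices of the complete graph with i.i.d. edge weights. For weights $E^{-\gamma}$, with $E$ exponential and $\gamma$ fixed, Bhamidi, van der Hofstad and Hooghiemstra showed by Poisson approximation that $H_n$ is bounded and $W_n$ has Gumbel fluctuations. For arbitrary continuous laws, which may depend on $n$, we give a necessary and sufficient condition for this Poisson approximation. We also characterize the fixed laws with tight hopcount. We then let $\gamma=\gamma_n$ grow at any rate and find the limit law of $H_n$ in every range left open by earlier work. The hopcount is successively concentrated on two values, discrete Gaussian, and Gaussian. At $\gamma_n\asymp n^{1/3}\log n$ it has a new scaling limit, and beyond that scale the optimal path is the path in the minimal spanning tree. The same analysis proves conjectures of Eckhoff, Goodman, van der Hofstad and Nardi for the weights $E^{s_n}$.

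## 1. Introduction

First passage percolation asks how random edge costs change the geometry of a network. We consider the complete graph $K_n$, whose edges carry independent positive weights $Y_e$ with a continuous distribution function $F=F_n$. The weight of a set of edges $\alpha$ is $w(\alpha)=\sum_{e\in\alpha}Y_e$. Let $\mathcal P$ be the lightest path from $1$ to $n$, with weight $W_n$ and with $H_n$ edges.

Let $E$ be exponential with mean one. For weights $E^s$ with $s>0$ fixed, Bhamidi and van der Hofstad [6] proved a central limit theorem for $H_n$, with mean $s\log n$ and variance $s^2\log n$. Bhamidi, van der Hofstad and Hooghiemstra [7] found different behavior for weights $E^{-\gamma}$ with $\gamma>0$ fixed. There $H_n$ concentrates on the integer minimizers of
$$g_\gamma(k)=k^{\gamma+1}/(k-1)^\gamma,\qquad k\ge2,$$
and $W_n$ has Gumbel fluctuations. They asked what the universality classes are, whether $H_n\to\infty$ forces a central limit theorem, and whether some weights give hopcounts of order $n^{1/3}$.

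Eckhoff, Goodman, van der Hofstad and Nardi [12, 13, 14] organized these questions by a parameter $s_n$, the exponent for which the light edges resemble $E^{s_n}$. They proved:

- bounded-hopcount results when $s_n\log n$ converges;
- laws of large numbers when $s_n\log n\to\infty$ and $s_n^2\log n\to0$;
- a central limit theorem when $s_n\to\infty$ and $s_n=o(n^{1/3})$.

In [14] they conjectured two-point concentration in the second range. They also conjectured a central limit theorem, with Gumbel fluctuations of the weight, when $s_n\to0$ and $s_n^2\log n\to\infty$, and the failure of the central limit theorem when $s_n\gg n^{1/3}$.

*Aim of this paper.* We determine exactly when the Poisson approximation behind [7] is valid, and we find the limit laws in the remaining ranges of $s_n$, including the crossovers $s_n\asymp(\log n)^{-1/2}$ and $s_n\asymp n^{1/3}$.

Throughout, $L=\log n$, paths are self-avoiding, and w.h.p. means with probability tending to one. We write $X_n\simeq X_n'$ if the total variation distance between the two laws tends to zero. The variables $\Xi,\Xi_2,\Xi_3,\dots$ are independent, with $\mathbb P(\Xi>x)=\exp(-e^x)$, and $N$ is standard normal.

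## 2. Results

Let $u_n(a)=\min\{x:nF(x)\ge a\}$ and $u_n=u_n(1)$. Define
$$\Lambda_k(t)=n^{k-1}F^{*k}(t),\qquad \Lambda(t)=\sum_{k\ge2}\Lambda_k(t),\qquad t_n(A)=\max\{t:\Lambda(t)=A\}.$$
By Chernoff's bound $\Lambda$ is finite and continuous. Let $\Pi_n$ be the point process of the pairs (number of edges, weight) of all paths from $1$ to $n$ with at least two edges. Let $(H_n',W_n')$ be its point of least weight. The direct edge is independent of $\Pi_n$, and $(H_n,W_n)=(H_n',W_n')$ w.h.p. whenever $F(W_n')\to0$ in probability.

**Theorem 2.1 (Poisson approximation).** *For any sequence of continuous laws $F_n$ on $(0,\infty)$, the following are equivalent.*

*(a) $\Lambda\big(t_n(A)-u_n(\delta)\big)\to0$ for all $A,\delta>0$.*

*(b) For every $A>0$, on the set of weights at most $t_n(A)$, the total variation distance between $\Pi_n$ and the Poisson process with intensity $\Lambda_k(dt)$, $k\ge2$, tends to zero.*

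*(c) $\Lambda(W_n')\xrightarrow{d}E$.*

*In that case the law of $(H_n',W_n')$ is within $o(1)$, in total variation, of $e^{-\Lambda(t)}\Lambda_k(dt)$.*

Condition (a) says that the window in which $\Lambda$ is of order one is narrower than the weight of the lightest edge at a vertex. A path that shares an edge with a nearly optimal path then has too little weight left to compete with it.

**Theorem 2.2 (Bounded hopcount).** *Suppose that $-\log F_n(xu_n)/L\to\phi(x)$ for all $x>0$, where $\phi$ is finite and convex and $\phi(\infty)=0$. Put $g(k)=k\phi^{-1}(1-1/k)$ for integers $k\ge2$, with minimum $g^*$ and set of minimizers $\mathcal K$.*

*(a) The conditions of Theorem 2.1 hold, $W_n'/u_n\to g^*$ in probability, and $H_n'\in\mathcal K$ w.h.p.*

*(b) Suppose also that $\phi$ is differentiable where it is positive, and that $F_n$ is log-concave on $(0,2g^*u_n]$. For $k\in\mathcal K$, let $\Lambda_k(b_{n,k})=1$ and $\theta_{n,k}=|\phi'(g^*/k)|L/u_n$. Then*
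$$(H_n',W_n')\simeq\big(\arg\min_{k\in\mathcal K},\ \min_{k\in\mathcal K}\big)\,(b_{n,k}+\Xi_k/\theta_{n,k}).$$

*If $\phi(g^*)>0$, the primes can be dropped.*

The weights $E^{-\gamma_n}$ with $\gamma_n\to\gamma\in(0,\infty)$ give $\phi(x)=x^{-1/\gamma}$ and $g=g_\gamma$, which recovers the limit laws of [7]. The same $\phi$ arises for every fixed $F$ such that $-\log F$ is regularly varying at $0$ with index $-1/\gamma$. The weights $E^{s_n}$ with $s_nL\to\gamma\in(0,\infty)$ give $\phi(x)=(1-\gamma^{-1}\log x)_+$.

**Theorem 2.3 (Tightness).** *Let $F$ be continuous and independent of $n$, and put $q(r)=\min\{x:F(x)\ge e^{-r}\}$.*

*(a) $(H_n)$ is tight if and only if $\limsup_{r\to\infty}q(r)/q(2r)<\infty$.*

*(b) $H_n\to\infty$ in probability if and only if $q(r)/q(cr)\to\infty$ as $r\to\infty$, for every $c>1$.*

For growing hopcounts we use the following regularity condition.

**Condition R.** The function $F_n$ is log-concave, $s_n\to s\in[0,\infty)$, and $s_nL\to\infty$. For every $C>1$, $F_n$ is eventually $C^2$ on $[u_n/C,Cu_n]$, and uniformly on that interval
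$$s_nx(\log F_n)'(x)\to1,\qquad s_nx^2(\log F_n)''(x)\to-1.$$

Define $\lambda_n,m_n,\kappa_n,v_n,b_n$ by
$$n\mathbb Ee^{-\lambda_nY}=1,\quad m_n=n\mathbb E[\lambda_nYe^{-\lambda_nY}],\quad\kappa_n=L/m_n,\quad v_n=s_n^2L,\quad\Lambda(b_n)=1.$$
For $s>0$, consider the branching process in which each individual gives birth at the ages of a Poisson process with intensity $x^{1/s-1}dx/\Gamma(1/s)$. Let $\mathcal W,\mathcal W'$ be independent copies of its mean-one martingale limit, which is a.s. positive [6, 16].

**Theorem 2.4 (Growing hopcount).** *Under Condition R, $\kappa_n\sim s_nL$, and the following hold.*

*(a) If $s=0$, then the conditions of Theorem 2.1 hold and $(H_n,\lambda_n(W_n-b_n))\simeq(D_n,\Xi)$. Here $D_n$ is independent of $\Xi$, and $\mathbb P(D_n=k)=\Lambda_k(b_n)$ for $k\ge2$. Moreover:*

- *if $v_n\to0$, then $|H_n-\kappa_n|\le\frac12+\varepsilon$ w.h.p. for every $\varepsilon>0$;*
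- *if $\liminf v_n>0$, then the law of $H_n$ is within $o(1)$, in total variation, of the law on $\mathbb Z$ proportional to $\exp(-(k-\kappa_n)^2/2v_n)$;*
- *if $v_n\to\infty$, then $(H_n-\kappa_n)/\sqrt{v_n}\xrightarrow{d}N$ and $\lambda_nb_n=\log(n/s_n)+o(1)$.*

*(b) If $s>0$, then the conditions of Theorem 2.1 fail and, with all four variables on the right independent,*
$$\Big(\frac{H_n-\kappa_n}{\sqrt{v_n}},\ \lambda_nW_n-\log\frac n{s_n}\Big)\xrightarrow{d}\big(N,\ \Xi-\log\mathcal W-\log\mathcal W'\big).$$

**Corollary 2.5 (Examples).** *The conclusions of Theorem 2.4 hold for the following weights.*

*(a) $E^{-\gamma_n}$, where $\gamma_n\to\infty$ and $s_n=\gamma_n/L\to s$. Here $\kappa_n$ may be replaced by $\gamma_n+1$.*

*(b) $V^{s_n}$, where $s_n\to s$, $s_nL\to\infty$, and $V>0$ has a continuous distribution function $G$ that is $C^2$ near $0$ with $G'(0)>0$. Here one may take $\kappa_n=s_nL$ and $\lambda_n=(nG'(0)\Gamma(1+1/s_n))^{s_n}$.*

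*(c) $\exp(-E^{1/\alpha})$, where $\alpha>1$ is fixed. Here $s_n=L^{1/\alpha-1}/\alpha$.*

We finally turn to strong disorder. Let $T$ be the minimal spanning tree, and $\mathcal Q$ its path from $1$ to $n$. By [2], $|\mathcal Q|/n^{1/3}$ converges in distribution to the distance $\mathcal H_\infty$ between two random points of a compact measured tree.

**Theorem 2.6 (Strong disorder).** *Suppose that for every $R>1$ there is $c>0$ such that $a\mapsto a^{-cs_n}u_n(a)$ is nondecreasing on $[n^{-2},R]$ for all large $n$.*

*(a) If $s_n/n^{1/3}\to\infty$, then $\mathcal P=\mathcal Q$ w.h.p. In particular, $H_n/n^{1/3}\xrightarrow{d}\mathcal H_\infty$.*

*(b) If $s_n/n^{1/3}\to\beta\in(0,\infty)$ and $u_n(1+y/s_n)/u_n\to e^y$ for all real $y$, then $H_n/n^{1/3}\xrightarrow{d}\mathcal H_\beta$. The law of $\mathcal H_\beta$ depends only on $\beta$. It is non-degenerate, is carried by $(0,\infty)$, and converges to that of $\mathcal H_\infty$ as $\beta\to\infty$.*

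The hypotheses on $u_n$ hold for $E^{s_n}$, for $E^{-\gamma_n}$ with $s_n=\gamma_n/L$, and for the fixed law $\exp(-E^{-\alpha})$ with $s_n=\alpha n^\alpha$. For the weights $E^{-\gamma_n}$, we obtain the following picture.

| Range | Hopcount | Source |
|---|---|---|
| $\gamma_n\to\gamma\in(0,\infty)$ | a minimizer of $g_\gamma$ | [7], Theorem 2.2 |
| $1\ll\gamma_n\ll\sqrt L$ | within $\frac12+o(1)$ of $\gamma_n+1$ | Corollary 2.5 |
| $\gamma_n\asymp\sqrt L$ | discrete Gaussian with parameters $\gamma_n+1$, $\gamma_n^2/L$ | Corollary 2.5 |
| $\sqrt L\ll\gamma_n=O(L)$ | Gaussian with the same parameters | Corollary 2.5 |
| $L\ll\gamma_n\ll n^{1/3}L$ | Gaussian with variance $s_n^2\log(n/s_n^3)$ | [14] |
| $\gamma_n\sim\beta n^{1/3}L$ | $n^{1/3}\mathcal H_\beta$ | Theorem 2.6 |
| $\gamma_n\gg n^{1/3}L$ | $n^{1/3}\mathcal H_\infty$ | Theorem 2.6 |

*Organization of the paper.* Section 3 relates these results to earlier work, and Section 4 contains the proofs.

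## 3. Discussion

(a) *Universality classes.* Theorem 2.3 identifies the fixed laws that share the tight hopcount of [7]. The answer to the question about the central limit theorem is no. In Corollary 2.5(c) the hopcount tends to infinity, but it is concentrated on two values for $\alpha>2$ and is discrete Gaussian for $\alpha=2$. The fixed laws $\exp(-E^{-\alpha})$ with $\alpha\ge1/3$ give hopcounts of order $n^{1/3}$.

(b) *The conjectures of* [14]. Corollary 2.5 proves the two conjectures on $s_n\to0$ for the families studied in [12], and Theorem 2.6(a) proves the one on $s_n\gg n^{1/3}$. For $E^{s_n}$, the threshold in Theorem 2.6(a) cannot be lowered to any $s_n=o(n^{1/3})$, since there $H_n=o(n^{1/3})$ by [14]. A crossover at this scale was predicted in the physics literature [17]. The law of the weight in the strong disorder regime is given in [13].

(c) *The case $s>0$.* The limit in Theorem 2.4(b) is that of [6]. Dey and Kim [11] recently extended it to hazards with relative error $o(1/\log n)$, on a large class of graphs. Daly, Schulte and Shneer [10] obtained a similar limit on sparse random graphs. We include this case to complete the range for $E^{-\gamma_n}$.

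(d) *Proof techniques.* The use of the Stein–Chen method comes from [7], and the counting of pairs of paths by excursions from [12]. Conditioning near the endpoints before a Poisson approximation appears in [15]. The structure of critical random graphs and of $T$ is taken from [1, 2, 3]. Two steps are specific to this paper. A renewal inequality and exchangeability replace all estimates on the joint tails of overlapping paths, which removes the need for regularity in Theorem 2.1. The inequality (4.6) compares $\mathcal P$ with $\mathcal Q$ without a loss of logarithmic factors.

(e) *Limitations.* Theorems 2.1 and 2.3 assume only continuity, but the explicit limit laws need the stated regularity. The range $1\ll s_n\ll n^{1/3}$ is quoted from [14]. We construct $\mathcal H_\beta$ as a limit and have no closed formula for its law.

## 4. Proofs

Section 4.1 proves the Poisson approximation, and Sections 4.2 and 4.3 treat bounded hopcounts. Sections 4.4–4.6 evaluate $\Lambda_k$ for growing $k$ and prove Theorem 2.4 and its corollary. Section 4.7 treats strong disorder and is independent of the others.

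### 4.1. Poisson approximation

Two distinct paths with the same endpoints form a *fork* if they consist of a common initial segment and a common terminal segment, at least one of which contains an edge, joined by internally disjoint middle parts.

**Lemma 4.1 (Only forks matter).** *Take a complete graph on at most $n$ vertices, with a source, a target and independent weights. Edges at the source have law $G_1$, edges at the target have law $G_2$, and all others have law $F$; the direct edge is ignored. Suppose that $\Lambda(t)\le A$ and that $G_1,G_2\le BF$ on $[0,t]$, with $A$ and $B\ge1$ fixed. Let $M=O(L)$.*

*Call a path admissible if it has between $2$ and $M$ edges, has weight at most $t$, and satisfies any further prescribed condition on its own weights. Let $\Delta$ be the expected number of ordered forks of admissible paths. Then the point process of admissible paths is within $2\Delta+o(1)$, in total variation, of the Poisson process with the same intensity.*

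*Proof.* We use [4, Theorem 2]. Suppose that indicators $I_i$ have neighborhoods $B_i\ni i$, and that $I_i$ is independent of $(I_j)_{j\notin B_i}$. Then $(I_i)$ is within $2(b_1+b_2)$ of independent Poisson variables with the same means, where
$$b_1=\sum_i\sum_{j\in B_i}\mathbb EI_i\,\mathbb EI_j,\qquad b_2=\sum_i\sum_{j\in B_i\setminus\{i\}}\mathbb E[I_iI_j].$$
Index the indicators by a path and a cell of a finite partition of $[0,t]$, and call two indices neighbors if their paths share an edge. The bounds below do not depend on the partition, so refining it gives the statement for point processes.

The expected number of admissible paths is at most $B^2A$. Fix a path $\alpha$. A path with $l$ edges that shares an edge with $\alpha$ visits an interior vertex of $\alpha$, so there are at most $M^2n^{l-2}$ such paths. Hence $b_1\le B^4A^2M^2/n$.

For $b_2$, cut a second path at its visits to $\alpha$, and call the pieces that are not edges of $\alpha$ excursions. Pairs with one excursion are forks, and they contribute $\Delta$. Suppose there are $j\ge2$ excursions with $l$ edges in total. The second path is determined by their endpoints, lengths and interior vertices, which leaves at most $(M+1)^{3j}n^{l-j}$ choices. Given the weights on $\alpha$, it is admissible with probability at most $B^2F^{*l}(t)$. These pairs therefore contribute at most
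$$B^4A^2\,n\sum_{j\ge2}\big((M+1)^3/n\big)^j=o(1).\qquad\square$$

*Proof of Theorem 2.1.* Put $\bar\Lambda=F+\Lambda$ and $t=t_n(A)$. We use the identity
$$\Lambda(x)=\int\bar\Lambda(x-y)\,nF(dy).\tag{4.1}$$

*(a) implies (b).* Fix $K\ge4$, put $u=u_n(K)$, and call an edge *light* if its weight is at most $u$. By (4.1), $\Lambda(x)\ge K\bar\Lambda(x-u)$. Hence
$$\bar\Lambda(t-ju)\le AK^{-j},\qquad j\ge1.\tag{4.2}$$
Since $\Lambda_j(ju)\ge K^j/n$, we also have $t/u=O(L)$.

Call a path of weight at most $t$ admissible in two cases: it has exactly two edges, or it has at least three edges and at most half the edges of each initial and each terminal segment are light. An admissible path has at most $M=\max(2,2t/u)=O(L)$ edges.

Restrict the measure $n^{k-1}F^{\otimes k}$ to sequences with sum at most $t$. Summed over $k\ge3$, the mass of sequences whose first entry is light is
$$\int_0^u\Lambda(t-y)\,nF(dy)\le\delta A+K\Lambda(t-u_n(\delta)).$$
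This tends to zero by (a), as $\delta$ is arbitrary. Each restricted measure is exchangeable, so the proportions of light edges in the initial segments form a reverse martingale. By Doob's inequality, applied from both ends, the inadmissible sequences have at most four times this mass.

Thus w.h.p. every path counted by $\Pi_n$ with weight at most $t$ is admissible. For $k\le M$ there are $(1-O(M^2/n))n^{k-1}$ paths with $k$ edges. So the intensity of the admissible paths is within $o(1)$ of $\Lambda_k(dt)$ in total variation.

Distinct two-edge paths share no edge, so every fork contains a path $\alpha$ with at least three edges. If $\alpha$ is admissible and the common segments have $r$ edges in total, they weigh at least $\lceil r/2\rceil u$. By (4.2), the conditional expected number of choices for the other middle part is at most $AK^{-r/2}$. Therefore
$$\Delta\le2A^2\sum_{r\ge1}(r+1)K^{-r/2}.$$
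Apply Lemma 4.1, and let $n\to\infty$ and then $K\to\infty$.

*(b) implies (c).* We have $\mathbb P(\Lambda(W_n')>A)=\mathbb P(W_n'>t)\to e^{-A}$. The final assertion of the theorem also follows from (b), because the stated law is that of the lowest Poisson point.

*(c) implies (a).* Condition on the weights $Y_{1j}$. The event $\{W_n'>t\}$ is the intersection of the increasing events $\{w(\alpha)>t-Y_{1j}\}$, over $j\ne1,n$ and over paths $\alpha$ from $j$ to $n$ that avoid $1$. For $k\ge2$ we have $F^{*k}(t)\le A/n$. Harris' inequality, followed by averaging over the $Y_{1j}$, gives
$$\mathbb P(W_n'>t)\ge\Big(1-\int h(t-y)F(dy)\Big)^n,\qquad h=1-(1-F)e^{-(1+\eta)\Lambda},$$
where $\eta=O(1/n)$. Let $\omega(x)=x-1+e^{-x}$, an increasing function that is positive for $x>0$. Then $h\le(1+\eta)\bar\Lambda-\omega(\Lambda)$, and (4.1) yields
$$\mathbb P(W_n'>t)\ge(1-o(1))\exp\big\{-A+\delta\,\omega\big(\Lambda(t-u_n(\delta))\big)\big\}.$$
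Under (c) the left side tends to $e^{-A}$, which forces (a). $\square$

### 4.2. Bounded hopcount

**Lemma 4.2** (cf. [5]). *If $F$ is log-concave on $(0,x_0]$, then so is $F^{*k}$.*

*Proof.* By conditioning on $Y\le x_0$, we may assume that $F$ is log-concave everywhere. Then $Y$ has the law of $q(E)$, where $q(r)=F^{-1}(e^{-r})$ is convex. Thus
$$F^{*k}(t)=\int_{(0,\infty)^k}\mathbf 1\Big\{\sum_iq(r_i)\le t\Big\}e^{-\sum_ir_i}\,dr$$
is a marginal of a log-concave function, and Prékopa's theorem applies. $\square$

*Proof of Theorem 2.2.* The function $\phi$ is strictly decreasing where it is positive, and $\phi(1)=1$. Hence $u_n(\delta)\sim u_n$ for every $\delta>0$, and $g(k)>k$. For fixed $k$ and $x$,
$$L^{-1}\log\Lambda_k(xu_n)\to k-1-k\phi(x/k).\tag{4.3}$$
The lower bound follows from $F^{*k}(xu_n)\ge F(xu_n/k)^k$. For the upper bound, round each weight up to a multiple of $\varepsilon u_n$. There are boundedly many outcomes, and by convexity each has probability at most $n^{-k\phi(x/k+\varepsilon)+o(1)}$.

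To handle large $k$, note that at most $2x$ edges of a path of weight at most $xu_n$ exceed $u_n/2$. So, for $k>2x$,
$$\Lambda_k(xu_n)\le2^kn^{2x}\big(nF(u_n/2)\big)^{k-2x}.$$
As $nF(u_n/2)\le n^{-c}$ for some $c>0$, the sum over $k\ge k_0(x)$ tends to zero.

The limit in (4.3) is negative for $x<g(k)$ and positive for $x>g(k)$. It follows that $t_n(A)\sim g^*u_n$ and $\Lambda((g^*-\frac12)u_n)\to0$, which gives Theorem 2.1(a). Also, $\sum_{k\ge2,\,k\notin\mathcal K}\Lambda_k((g^*+\varepsilon)u_n)\to0$ for small $\varepsilon$. This proves (a).

In case (b), the left side of (4.3) is concave in $x$ by Lemma 4.2. For $k\in\mathcal K$ its limit is differentiable near $g^*$, so the one-sided derivatives converge uniformly there. Thus $(\log\Lambda_k)'(t)\sim\theta_{n,k}$ whenever $t\sim g^*u_n$. Under the map $y=\theta_{n,k}(t-b_{n,k})$, the measure $\Lambda_k(dt)$ therefore converges to $e^ydy$ in total variation on every half-line $(-\infty,y_0]$. Now apply Theorem 2.1.

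Finally, $\phi(g^*)>0$ implies $F(W_n')\to0$ in probability. $\square$

### 4.3. Tightness of the hopcount

*Proof of Theorem 2.3.* For fixed $a\in(0,1)$, the edges of weight at most $q((1-a)L)$ form the random graph $G(n,n^{a-1})$. In that graph, the distance from $1$ to $n$ lies in $[1/a,1/a+1]$ w.h.p. [8].

Taking $a=1/2$ gives $W_n\le3q(L/2)$ w.h.p. Also, w.h.p. every edge weighs more than $q(3L)$. So $H_n\le3q(L/2)/q(3L)$ w.h.p., which proves sufficiency in (a).

Fix $j\ge2$, and consider the ratio
$$q\big((1-\tfrac1j)L\big)\big/q\big((1-\tfrac1{2j})L\big).$$
Along any subsequence on which it diverges, w.h.p.
$$W_n\le(2j+1)\,q\big((1-\tfrac1{2j})L\big)<q\big((1-\tfrac1j)L\big).$$
Then $\mathcal P$ lies in $G(n,n^{1/j-1})$, so $H_n\ge j$ w.h.p. This proves sufficiency in (b).

If the ratio is bounded in $n$, monotonicity gives $q(r)\le Cq(c'r)$ for some $c'>1$ and all large $r$. By iteration, $q(r)/q(2r)$ is then bounded for large $r$. So when the condition in (a) fails, the ratio is unbounded for every $j$, and $(H_n)$ is not tight.

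For necessity in (b), suppose that $q(r_i)\le Cq(cr_i)$ with $c>1$ and $r_i\to\infty$. Choose $n=n_i$ with $L=\sqrt c\,r_i+o(1)$. Then $W_n=O(q(r_i))$ w.h.p., so $\mathcal P$ has boundedly many edges heavier than $q(cr_i)$. The other edges belong to a random graph with edge probability $n^{-\sqrt c+o(1)}$, whose paths w.h.p. have bounded length. Hence $H_n$ is bounded w.h.p. along this subsequence. $\square$

### 4.4. The first moment for growing hopcount

Assume Condition R. Put $\psi(\theta)=\log(n\mathbb Ee^{-\theta Y})$, and let
$$\nu_\theta(dx)=ne^{-\theta x-\psi(\theta)}F(dx).$$
This law has mean $m(\theta)=-\psi'(\theta)$ and variance $\sigma^2(\theta)=\psi''(\theta)$. The sum of $k$ independent samples from $\nu_\theta$ and an independent $E/\theta$ has density
$$f_{k,\theta}(t)=n\theta e^{-\theta t-k\psi(\theta)}\Lambda_k(t),$$
which is log-concave by Lemma 4.2.

We use the following standard facts; see [9, Proposition 2]. Suppose that log-concave functions converge pointwise to a continuous, integrable, nonzero limit, or that log-concave densities converge weakly to a continuous density. Then the convergence is uniform, and the sequence is eventually dominated by $Ce^{-c|x|}$. By concavity, the one-sided logarithmic derivatives also converge wherever the limit is positive and smooth.

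**Lemma 4.3 (Tilted laws).** *Scale the weights so that $\lambda_n=1$. Then $u_n\asymp1/s_n$. Uniformly for $\theta$ in compact subsets of $(0,\infty)$,*
$$m(\theta)\sim\frac1{s_n\theta},\qquad\sigma^2(\theta)\sim\frac1{s_n\theta^2},$$
*and the fourth central moment of $\nu_\theta$ is $O(\sigma^4(\theta))$. If $s>0$, then $nF(x)\to x^{1/s}/\Gamma(1+1/s)$.*

*Proof.* First scale the weights so that $u_n=1/s_n$, and let $\theta$ converge to a positive limit. Condition R gives $s_n\log(nF(x/s_n))\to\log x$ locally uniformly.

If $s>0$, then $e^{-\theta x}nF(x)\to e^{-\theta x}(sx)^{1/s}$. So $f_{1,\theta}$ converges, with all moments, to the gamma density with shape $1+1/s$ and rate $\theta$. Moreover,
$$\psi(\theta)\to\log\Gamma(1+1/s)+s^{-1}\log(s/\theta).$$

If $s=0$, the mode $x_\theta$ of $f_{1,\theta}$ is asymptotic to $1/(s_n\theta)$, and $(\log f_{1,\theta})''\sim-s_n\theta^2$ on $x_\theta+O(s_n^{-1/2})$. So, after centering and scaling, $f_{1,\theta}$ converges with all moments to the normal density. Moreover,
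$$\psi(\theta)=\log(nF(x_\theta))-\theta x_\theta+O(\log(1/s_n)),$$
which gives $s_n\psi(\theta)\to-1-\log\theta$.

In both cases, subtracting the cumulants of $E/\theta$ gives the moment statements, and the zero $\lambda_n$ of $\psi$ converges to a positive limit. The moment statements are invariant under the remaining rescaling. $\square$

From now on $\lambda_n=1$. Then $m_n=m(1)\sim1/s_n$ and $\kappa_n\sim s_nL$. Note that $1/v_n=o(L)$.

**Lemma 4.4 (First moment).** *Let $t=t_n\sim L$, put $\tau=t/m_n$, and fix $\varepsilon>0$.*

*(a) $\log\Lambda(t)=t-L+O(\log L+1/v_n)$. The terms $\Lambda_k(t)$ with $k\ge1$ and $|k/\tau-1|>\varepsilon$ sum to $o(\Lambda(t))$.*

*(b) If $v_n\to0$, the terms with $|k-\tau|>\frac12+\varepsilon$ sum to $o(\Lambda(t))$.*

*(c) If $\liminf v_n>0$, then*
$$\sum_{k\ge1}\Big|ne^{-t}\sqrt{2\pi L}\,\Lambda_k(t)-e^{-(k-\tau)^2/2v_n}\Big|=o(\sqrt{v_n}).$$

*(d) If $k\sim\tau$, then $(\log\Lambda_k)'(t)\to1$.*

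*Proof.* For $y=m(\theta)$, define $I(y)=(1-\theta)y-\psi(\theta)$. Then $I(m_n)=I'(m_n)=0$ and $I''(y)=1/\sigma^2(\theta)$.

For $k\in[\tau/2,2\tau]$, choose $\theta$ with $km(\theta)=t$. By Lemma 4.3, $\theta\in[1/3,3]$, and $\theta\to1$ if $k\sim\tau$. Since $k\to\infty$, Lyapunov's theorem shows that the standardized density $f_{k,\theta}$ converges weakly to the normal density. Log-concavity upgrades this to
$$f_{k,\theta}(t)\sim(2\pi k\sigma^2(\theta))^{-1/2},\qquad(\log f_{k,\theta})'(t)\to0.$$
The second relation gives (d). The first gives, uniformly in this range of $k$,
$$\Lambda_k(t)\sim n^{-1}e^{t-kI(t/k)}\sqrt{s_n/(2\pi k)}.\tag{4.4}$$
By Taylor's formula and Lemma 4.3, $kI(t/k)\asymp(k-\tau)^2/v_n$. If $k\sim\tau$, then more precisely $kI(t/k)=(1+o(1))(k-\tau)^2/2v_n$ and $s_n/k\sim1/L$.

For the other $k$ we use the Chernoff bound $\Lambda_k(t)\le n^{-1}e^{\theta t+k\psi(\theta)}$. For $k>2\tau$, take $m(\theta)=m_n/2$, so that $\psi(\theta)\le-c$. For $k<\tau/2$, take $m(\theta)=2m_n$, so that $\psi(\theta)\ge c$. Both sums are geometric, and their total is $O(n^{-1}e^{t-cL})$.

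The integer nearest to $\tau$ contributes $n^{-1}e^{t-O(\log L+1/v_n)}=n^{-1}e^{t-o(L)}$. Parts (a)–(c) follow by summing (4.4), using $\tau^2/v_n\sim L$ and dominated convergence for (c). $\square$

*Proof of Theorem 2.4(a).* By passing to subsequences, we may assume that $v_n\to0$ or $\liminf v_n>0$. Lemma 4.4(a) gives $b_n=L+O(\log L+1/v_n)$. If $v_n\to0$, this yields $b_n/m_n-\kappa_n\to0$.

If $\liminf v_n>0$, Lemma 4.4(c) gives $\Lambda(t)\asymp s_ne^t/n$, with asymptotic equality when $v_n\to\infty$. So $b_n=\log(n/s_n)+O(1)$, with error $o(1)$ when $v_n\to\infty$. Hence $b_n/m_n-\kappa_n$ tends to zero if $s=0$ and is bounded if $s>0$.

By parts (a) and (d) of the lemma, for every fixed $x$,
$$F(b_n+x)\to0,\qquad\sum_{k\ge2}\int_{y\le x}\big|\Lambda_k(b_n+dy)-\Lambda_k(b_n)e^ydy\big|\to0.\tag{4.5}$$
In particular, $t_n(A)=b_n+\log A+o(1)$.

If $s=0$, then $u_n(\delta)\sim u_n\to\infty$, so Theorem 2.1(a) holds. Theorem 2.1 and (4.5) give the product law. Lemma 4.4(b) and (c), applied at $t=b_n$, give the statements on $H_n$. $\square$

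### 4.5. The case $s>0$

*Proof of Theorem 2.4(b).* Now $u_n$ is bounded, so (4.5) shows that Theorem 2.1(a) fails.

Put $\Lambda_0=n^{-1}\mathbf 1_{[0,\infty)}$ and $U=\sum_{k\ge0}\nu_1^{*k}$. Since $e^{\psi(2)}\to2^{-1/s}<1$, the integral $\int e^{-y}U(dy)$ is bounded. The renewal inequality $U([y,y+1])\le U([0,1])$ then gives
$$\sum_{k\ge0}\Lambda_k(y)=n^{-1}\int_{[0,y]}e^zU(dz)\le Ce^y/n.$$

Fix $x$ and $R$, and put $t=b_n+x$. Let $B_1,B_2$ be the balls of weighted radius $R$ around $1$ and $n$, and let $d_i$ be the distance of a vertex $i$ of a ball from its center. By Lemma 4.3 and the local convergence of sparse random graphs, the balls are w.h.p. disjoint. They converge in distribution to two independent copies of the branching process, stopped at time $R$.

Condition on the two vertex sets and on the weights inside each. The remaining weights are independent, and an edge leaving a ball at $i$ is conditioned to exceed $R-d_i$. Since $F(t)\to0$, w.h.p. no edge of weight at most $t$ joins the balls.

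Contract each ball to a point, and give its edge to an outside vertex $j$ the weight $\min_i(d_i+Y_{ij})$. On $\{W_n\le t\}$, this preserves $W_n$ and changes $H_n$ by at most $|B_1|+|B_2|$. Uniformly on $[0,t]$, the laws $G_1,G_2$ of the new edges satisfy
$$nG_r(dy)=(1+o(1))e^y\zeta_r(dy),\qquad\zeta_r(dy)=\mathbf 1\{y>R\}\sum_{i\in B_r}e^{-d_i}\nu_1(dy-d_i).$$
Let $w_r$ be the mass of $\zeta_r$. As $n\to\infty$ and then $R\to\infty$, the pair $(w_1,w_2)$ converges in distribution to $(\mathcal W,\mathcal W')$, by Nerman's theorem [16].

The expected number of contracted paths with $k$ edges and weight at most $t$ is at most
$$(1+o(1))\int e^y\Lambda_{k-2}(t-y)\,(\zeta_1*\zeta_2)(dy),$$
with asymptotic equality for $k\le M:=3\kappa_n$. By Lemma 4.4(c) and bounded convergence, the sum over $k>M$ tends to zero. The sum over $k\le\kappa_n+z\sqrt{v_n}$ is $w_1w_2e^x\,\mathbb P(N\le z)+o(1)$.

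It remains to bound the forks. Nonempty initial segments have weight intensity at most $2e^y(\zeta_1*U)(dy)$, and the same holds for terminal segments with $\zeta_2$. Given common segments of total weight $y$, the expected number of choices for each middle part is at most $C_xe^{-y}$. This bound is multiplied by $w_1$ if the initial segment is empty, and by $w_2$ if the terminal segment is empty. Since $\int e^{-y}(\zeta_r*U)(dy)\le Ce^{-R}w_r$, we obtain
$$\Delta\le C_xe^{-R}(1+w_1)^2(1+w_2)^2.$$
Apply Lemma 4.1 conditionally, and let $n\to\infty$ and then $R\to\infty$. This gives
$$\mathbb P\big(W_n\le b_n+x,\ H_n\le\kappa_n+z\sqrt{v_n}\big)\to\mathbb E\big[1-e^{-\mathcal W\mathcal W'e^x}\big]\,\mathbb P(N\le z).\qquad\square$$

### 4.6. The examples

*Proof of Corollary 2.5.* In (a) and (c), Condition R follows by differentiating $\log F(x)=-x^{-1/\gamma_n}$ and $\log F(x)=-(\log(1/x))^\alpha$. A change of $\kappa_n$ by $o(\sqrt{v_n})$ does not affect Theorem 2.4.

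For the centering in (a), consider the probability density $f(y)=n\exp(-y-\lambda_ny^{-\gamma_n})$ on $(0,\infty)$. The identity $\int(yf)'=0$ shows that its mean is $1+\gamma_nm_n\sim L$. Its entropy is therefore
$$-\int f\log f=-L+1+(\gamma_n+1)m_n.$$
Since $f'\ge-f$, we have $f\le1$, so the entropy is nonnegative. It is at most $1+\log(1+\gamma_nm_n)$, the entropy of the exponential law with the same mean. Hence $(\gamma_n+1)m_n=L+O(\log L)$, and
$$\kappa_n=\gamma_n+1+O(\gamma_n\log L/L)=\gamma_n+1+o(\sqrt{v_n}).$$

In (b), let $x_n=n^{-s_n/2}$. On $(0,x_n]$ we have $F(x)=G(x^{1/s_n})$. Since $1/s_n=o(L)$, the two limits in Condition R hold uniformly on this whole interval. Continue $\log F$ linearly beyond $x_n$ until it reaches $0$. The modified law satisfies Condition R, and its parameter $\lambda_n$ satisfies
$$\lambda_nx_n\asymp s_n^{-1}e^{s_nL/2}\gg L.$$
Since $\lambda_nW_n/L\to1$ in the modified model, w.h.p. the modification does not affect the optimal path.

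On $(0,x_n]$ we have $F(dx)=(1+O(n^{-1/2}))G'(0)\,d(x^{1/s_n})$. For both measures, the range beyond $x_n$ contributes $O(1/n)$ to the integrals defining $\lambda_n$ and $m_n$. The gamma integrals give the stated $\lambda_n$, and $m_n=1/s_n$, up to factors $1+O(n^{-1/2})$. $\square$

The fifth row of the table follows from the general theorem of [14]. Its hypotheses hold because $f_n(x)=(-\log(1-e^{-x/n}))^{-\gamma_n}$ satisfies $xf_n'(x)/f_n(x)\sim s_n$ locally uniformly on $(0,\infty)$, and $xf_n'(x)/f_n(x)\ge cs_n$ for $x\ge1$.

### 4.7. Strong disorder

Let $X_e=nF(Y_e)$. These variables are uniform on $[0,n]$, and $Y_e=u_n(X_e)$ a.s. For $f\in T$, let $\rho_f$ be the least value of $X_e$ among the non-tree edges that join the two components of $T\setminus\{f\}$.

A spanning tree is minimal exactly when $X_f<\rho_f$ for all its edges. So, given $T$ and the non-tree weights, the variables $X_f$ are independent and uniform on $[0,\rho_f]$.

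Fix $R$, and let $c$ be as in Theorem 2.6. Define
$$\chi_f(r)=(X_f/r)^{cs_n}\mathbf 1\{X_f\le r\},\qquad\chi_f=\chi_f(\rho_f\wedge R).$$
Both $\chi_f$ and $\chi_f(r)$, for deterministic $r$, have conditional mean at most $1/(cs_n)$.

Let $\Omega$ be the event that $X_e\ge n^{-2}$ for all edges and $X_f\le R$ for all $f\in\mathcal Q$. The second requirement holds when $1$ and $n$ are connected in $G(n,R/n)$. Thus $\liminf_n\mathbb P(\Omega)\to1$ as $R\to\infty$.

Let $\mathcal Q'$ be a subpath of $\mathcal Q$, and let $\mathcal P'$ be any path with the same endpoints. If $f\in\mathcal Q'\setminus\mathcal P'$, then $\mathcal P'$ crosses the cut defined by $f$ along a non-tree edge. On $\Omega$ it follows that
$$Y_f\le\chi_f\,u_n(\rho_f)\le\chi_f\,w(\mathcal P'\setminus\mathcal Q').\tag{4.6}$$
Summing over $f$ shows that $\mathcal Q'$ is the lightest path between its endpoints whenever $\Omega$ holds and $\sum_{f\in\mathcal Q'}\chi_f<1$.

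*Proof of Theorem 2.6(a).* By Markov's inequality,
$$\mathbb P(\Omega,\ \mathcal P\ne\mathcal Q\mid T)\le|\mathcal Q|/(cs_n).\tag{4.7}$$
Since $|\mathcal Q|/n^{1/3}$ is tight, the right side tends to zero in probability. Now let $R\to\infty$. $\square$

*Proof of Theorem 2.6(b).* Put $z_\xi=1+\xi n^{-1/3}$. Let $\mathcal G_\xi$ be the graph of edges with $X_e\le z_\xi$, and $\mathcal C_\xi$ its largest component. We use the following estimates from [2, Section 4.3]. For every $\varepsilon>0$,
$$\lim_{\xi\to\infty}\limsup_{n\to\infty}\mathbb P\left(\begin{array}{c}\text{some component of }T\setminus E(\mathcal C_\xi)\text{ has diameter}\\ \text{above }\varepsilon n^{1/3}\text{ or more than }\varepsilon n\text{ vertices}\end{array}\right)=0.\tag{4.8}$$

*Step 1: reduction to the critical window.* Fix $\eta>0$. Choose $R$ with $\liminf\mathbb P(\Omega)>1-\eta$, and then choose $\varepsilon<\eta\min(1,c\beta)$. Let $\mathcal Q^\varepsilon$ consist of the first and last $\lfloor\varepsilon n^{1/3}\rfloor$ edges of $\mathcal Q$. We claim that for all large $\xi$, and then all large $n$, the following hold together with $\Omega$ with probability $1-O(\eta)$.

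1. $\sum_{f\in\mathcal Q^\varepsilon}\chi_f<1/2$.
2. $\mathcal Q$ enters $\mathcal C_\xi$ at a vertex $\mathsf a$ and leaves it at a vertex $\mathsf b$, and the parts of $\mathcal Q$ before $\mathsf a$ and after $\mathsf b$ lie in $\mathcal Q^\varepsilon$.
3. $w(\mathcal Q\setminus\mathcal Q^\varepsilon)<u_n(z_\xi)/2$.

Property 1 follows from Markov's inequality. Property 2 follows from (4.8) and the exchangeability of the vertices. For property 3, apply property 2 at a large fixed level $\xi_0$. This gives
$$w(\mathcal Q\setminus\mathcal Q^\varepsilon)\le u_n(z_{\xi_0})\sum_{f\in\mathcal Q}\chi_f(z_{\xi_0}).$$
The sum is tight, because its conditional mean is at most $|\mathcal Q|/(cs_n)$. Also, $u_n(z_{\xi_0})/u_n(z_\xi)\to e^{-\beta(\xi-\xi_0)}$, which is small for large $\xi$. This proves the claim.

Work on this event. Suppose that $\mathcal P\setminus\mathcal Q$ contains an edge outside $\mathcal G_\xi$. Then $D=w(\mathcal P\setminus\mathcal Q)\ge u_n(z_\xi)$. By (4.6) and properties 1 and 3, $w(\mathcal Q\setminus\mathcal P)<D/2+D/2$, contradicting the optimality of $\mathcal P$. Hence $\mathcal P\subset\mathcal G_\xi\cup T$.

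Contracting the components of $\mathcal G_\xi$ turns $\mathcal G_\xi\cup T$ into a tree. So $\mathcal P$ also enters $\mathcal C_\xi$ at $\mathsf a$ and leaves it at $\mathsf b$. By (4.6) and property 1, it agrees with $\mathcal Q$ before $\mathsf a$ and after $\mathsf b$. Let $H_{n,\xi}$ be the number of edges of the lightest path from $\mathsf a$ to $\mathsf b$ within $\mathcal C_\xi$. We have shown that
$$0\le H_n-H_{n,\xi}\le2\varepsilon n^{1/3}.\tag{4.9}$$

*Step 2: the entry points.* Condition on $\mathcal G_\xi$ and its weights. For each vertex outside $\mathcal C_\xi$, the lightest edge to $\mathcal C_\xi$ has a uniform endpoint. These endpoints are independent of each other and of the tree $T$ with $\mathcal C_\xi$ contracted.

W.h.p. $1,n\notin\mathcal C_\xi$. If $\mathcal Q$ then meets $\mathcal C_\xi$, which is decided by the contracted tree, it enters and leaves through two distinct outside vertices. So $\mathsf a$ and $\mathsf b$ are independent and uniform in $\mathcal C_\xi$. In all other cases, define them as independent uniform vertices of $\mathcal C_\xi$.

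*Step 3: the limit for fixed $\xi$.* Let $\mathcal C_\xi$ have $m$ vertices and $m-1+k$ edges. By [3], $(m/n^{2/3},k)$ converges in distribution, and the first limit is positive. Given $(m,k)$, the component is a uniform connected graph, and its values $X_e$ are independent and uniform on $[0,z_\xi]$.

Mark $\mathsf a$ and $\mathsf b$. Delete unmarked leaves repeatedly, and then suppress unmarked vertices of degree two. The result is one of finitely many marked multigraphs $K$, with at most $3k+1$ edges, and its edges represent paths of lengths $l_j$.

The following count is standard; compare [1]. If these paths contain $p=\sum_jl_j-k+1$ vertices, the number of marked graphs with this description is
$$\frac{m!}{(m-p)!}\,p\,m^{m-p-1},$$
up to a symmetry factor depending only on $K$. For lengths that create loops or multiple edges, this is only an upper bound.

The ratio $m!/((m-p)!\,m^p)$ is at most $e^{-p(p-1)/2m}$, and is asymptotic to $e^{-p^2/2m}$ for $p=O(\sqrt m)$. So the multigraphs with $3k+1$ edges dominate. Moreover, $(K,(l_j/\sqrt m)_j)$ converges, and the limiting lengths have density proportional to $(\sum_jx_j)\exp(-(\sum_jx_j)^2/2)$.

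Now consider one of the paths, with $l_j\sim\ell n^{1/3}$. The points $s_n(z_\xi-X_e)$ along it converge to a Poisson process $(y_i)$ on $(0,\infty)$ with rate $\ell/\beta$. Its weight, divided by $u_n(z_\xi)$, converges to $\sum_ie^{-y_i}$. Indeed, the scaling hypothesis handles the points below any fixed $y$. On the event that all $X_e\ge n^{-2}$, the monotonicity hypothesis bounds the mean contribution of the others by $O(e^{-cy})$.

These limiting weights are independent given the lengths, and they have no atoms. So the lightest path from $\mathsf a$ to $\mathsf b$ in the limiting graph is a.s. unique. Hence $H_{n,\xi}/n^{1/3}$ converges in distribution to its length $\mathcal H_{\beta,\xi}>0$, whose law depends only on $\beta$ and $\xi$.

*Step 4: conclusion.* By (4.9), for all large $\xi$, the Prokhorov distance between the laws of $H_n/n^{1/3}$ and $\mathcal H_{\beta,\xi}$ has limit superior $O(\eta)$. Both families are therefore Cauchy, and they have a common limit $\mathcal H_\beta$. The lower bound in (4.9) gives $\mathbb P(\mathcal H_\beta=0)=O(\eta)$ for every $\eta$, so $\mathcal H_\beta>0$ a.s.

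For the last two assertions we may take $Y_e=X_e^{s_n}$. Then (4.7) holds with $c=1$ and without the event $\Omega$. This gives $\mathcal H_\beta\xrightarrow{d}\mathcal H_\infty$ as $\beta\to\infty$. For $x<\beta/3$, it also gives
$$\mathbb P(\mathcal H_\beta\le x)\ge\tfrac12\,\mathbb P(\mathcal H_\infty<x)>0,$$
where positivity holds because the limiting tree is compact. Thus $\mathcal H_\beta$ is not constant. $\square$
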